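# One contraction suffices: a short proof of the Gyöngy–Krylov theorem on linear stochastic evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gyöngy and Krylov proved well-posedness of linear stochastic evolution equations whose lower order terms are unbounded in time. We obtain their theorem, under weaker hypotheses, from one application of Banach's fixed point theorem. Each iterate is a series of explicit scalar Ornstein–Uhlenbeck processes. We also give short proofs of their $L_p$ and $W^1_p$ theorems for SPDEs with singular coefficients.

## 1. The theorem

Let $V\subset H\subset V^*$ be separable real Hilbert spaces, with $V$ dense in $H$, $|v|_H\le |v|_V$, and duality $\langle\cdot,\cdot\rangle$. Let $w^1,w^2,\dots$ be independent Wiener processes with respect to a complete filtration $(\mathcal F_t)_{t\le T}$. Initial values are $\mathcal F_0$-measurable. All processes are measurable and adapted, and operator-valued processes are so when applied to a fixed vector. Such processes agree $P\otimes dt$-a.e. with predictable ones.

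We write $|\cdot|$ for operator norms and for the norm of $\ell_2(H)$. Repeated indices are summed, and $(\omega,t)$ is usually omitted. Constants $N$ may change from line to line.

Consider
$$
du=\big[(A+\mathsf a^*+\mathsf a+\mathsf c)u+f^*+f+g\big]dt+\big[(B^k+\mathsf b^k)u+h^k\big]dw^k,\qquad u|_{t=0}=u_0. \tag{1}
$$
Here $f^*$ is $V^*$-valued, $f,g$ are $H$-valued, and $h$ is $\ell_2(H)$-valued. The coefficients are processes of bounded linear operators
$$
A:V\to V^*,\quad B:V\to\ell_2(H),\quad \mathsf a:V\to H,\quad \mathsf a^*:H\to V^*,\quad \mathsf b:H\to\ell_2(H),\quad \mathsf c:H\to H.
$$
The operator $\mathsf a^*$ need not be the adjoint of $\mathsf a$. Assume that, for constants $\delta>0$, $K$, $K_0$ and all $v\in V$,
$$
2\langle v,Av\rangle+|Bv|^2\le-\delta|v|_V^2,\qquad |Av|_{V^*}\le K|v|_V,\qquad |Bv|\le K_0|v|_V. \tag{2}
$$
A *solution* is a continuous $H$-valued process, with $\int_0^T|u|_V^2dt<\infty$ a.s., that satisfies the integrated equation when tested against each $v\in V$.

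**Theorem 1.** *Assume (2). Let $\alpha>0$ be a process such that $\phi_t=\int_0^t\alpha\,ds$ is a.s. finite and*
$$
\alpha\ge \tfrac2\delta\big(|\mathsf a|+|\mathsf a^*|+K_0|\mathsf b|\big)^2+|\mathsf b|^2+2|\mathsf c|. \tag{3}
$$
*Suppose that*
$$
\mathcal D:=E|u_0|_H^2+E\Big(\int_0^Te^{-\phi}|g|_H\,dt\Big)^2+E\int_0^Te^{-2\phi}\big(|f^*|_{V^*}^2+\alpha^{-1}|f|_H^2+|h|^2\big)dt<\infty .
$$
*Then (1) has a unique solution, and*
$$
E\sup_{t\le T}e^{-2\phi}|u|_H^2+E\int_0^Te^{-2\phi}\big(|u|_V^2+\alpha|u|_H^2\big)dt\le N(\delta,K_0)\,\mathcal D. \tag{4}
$$

If $\phi_T$ is bounded, then $u$ belongs to the space $\mathbb V$ of continuous $H$-valued processes with $E\sup_t|u|_H^2+E\int_0^T|u|_V^2dt<\infty$.

### Previous results

The main theorem of Gyöngy and Krylov [GK, Theorem 5.1] is Theorem 1 for $\alpha\ge\varepsilon>0$, bounded $\phi_T$, and
$$
\alpha\ge \tfrac{16}{\delta}|\mathsf a|^2,\qquad \alpha\ge\tfrac{32}{\delta}|\mathsf a^*|^2+\big(2056+\tfrac{32}{\delta}K_0^2\big)|\mathsf b|^2+4|\mathsf c|,
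$$
with uniqueness asserted in $\mathbb V$. These inequalities imply (3), because $(x+y+z)^2\le3(x^2+y^2+z^2)$. Their Theorem 4.1 is the case without lower order operators.

Their proof has four layers:

1. an Itô formula with a continuity statement, obtained by resolvent smoothing as in [K];
2. a regularisation and weak compactness argument for the equation without noise;
3. the classical variational existence theorem [P, KR];
4. the method of continuity for the lower order terms.

The classical theorem is usually proved by Galerkin approximation. The simplified proof of Marinelli, Scarpa and Stefanelli [MSS] uses Yosida approximation instead, and still needs Hilbert space SDEs, weak compactness and the variational Itô formula. Bechtel, Germ and Veraar [BGV, Section 4] prove a closely related linear result with time-singular coefficients, using interpolation spaces and Hilbert space Itô calculus. These works also cover nonlinear equations or jump noise, which we do not treat.

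### What is new

Section 2 proves Theorem 1 without any of the four layers. It uses scalar Itô calculus, Davis' inequality, the spectral theorem for a bounded operator, and Banach's fixed point theorem. There are three observations.

- In the random norm $(|v|_V^2+\alpha_t|v|_H^2)^{1/2}$, the singular terms are bounded operators and need no separate treatment.
- After an equivalent renorming, this norm is diagonal in a fixed basis, even if $V\subset H$ is not compact.
- A relaxed Picard iteration around the diagonal equation is a strict contraction on all of $[0,T]$. It needs only the joint coercivity in (2), and no smallness of $B$.

The iteration is a stochastic version of Zarantonello's contractive averaging [Z]; see [GGZ, G] for deterministic evolution equations. The renorming rounds off a spectrum, as in the proof of the Weyl–von Neumann theorem. I have not found this proof of the stochastic theorem in the literature.

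Sections 3 and 4 recover the stability theorem and all five SPDE theorems of [GK]. No result of [GK] is used.

## 2. Proof of Theorem 1

Put
$$
\|v\|^2=|v|_V^2+\alpha|v|_H^2,
$$
and let $\|\cdot\|_*$ be the dual norm on $V^*$. Both norms depend on $(\omega,t)$. Every solution satisfies $\int_0^T\|u\|^2dt<\infty$ a.s.

**Proposition 2.** *Let $\alpha\ge0$ be a.s. integrable on $[0,T]$. Let $\mathcal A:V\to V^*$ and $\mathcal B:V\to\ell_2(H)$ be processes of linear operators such that, for positive constants $\theta,L,L_0$,*
$$
2\langle v,\mathcal Av\rangle+|\mathcal Bv|^2\le-\theta\|v\|^2,\qquad \|\mathcal Av\|_*\le L\|v\|,\qquad |\mathcal Bv|\le L_0\|v\|. \tag{5}
$$
*If the right side of (7) is finite, then*
$$
du=(\mathcal Au+F+g)\,dt+(\mathcal B^ku+h^k)\,dw^k,\qquad u|_{t=0}=u_0, \tag{6}
$$
*has a unique solution, and*
$$
E\sup_{t\le T}|u|_H^2+E\int_0^T\|u\|^2dt\le N(\theta,L_0)\,E\Big[|u_0|_H^2+\int_0^T\big(\|F\|_*^2+|h|^2\big)dt+\Big(\int_0^T|g|_Hdt\Big)^2\Big]. \tag{7}
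$$

**Proposition 2 implies Theorem 1.** By the scalar product rule, $u$ solves (1) if and only if $e^{-\phi}u$ solves (6) with
$$
\mathcal A=A+\mathsf a^*+\mathsf a+\mathsf c-\alpha,\qquad \mathcal B=B+\mathsf b,
$$
and free terms $e^{-\phi}(f^*+f)$, $e^{-\phi}g$, $e^{-\phi}h$. Put $s=|\mathsf a|+|\mathsf a^*|+K_0|\mathsf b|$. By (2) and (3),
$$
2\langle v,\mathcal Av\rangle+|\mathcal Bv|^2\le-\delta|v|_V^2+2s|v|_V|v|_H+(|\mathsf b|^2+2|\mathsf c|-2\alpha)|v|_H^2\le-\tfrac\delta2|v|_V^2-\alpha|v|_H^2 .
$$
Also $s\le\sqrt{\delta\alpha}$, $|\mathsf b|\le\sqrt\alpha$ and $|\mathsf c|\le\alpha$. Thus (5) holds with $\theta=\min(\delta/2,1)$, $L=K+\sqrt\delta+2$ and $L_0=K_0+1$. Since $\|f^*+f\|_*\le|f^*|_{V^*}+\alpha^{-1/2}|f|_H$, estimate (7) gives (4). ∎

We need two lemmas.

**Lemma 3.** *There is a Hilbert norm $|\cdot|'$ on $V$, with $|v|_V\le|v|'\le\sqrt2|v|_V$, and an orthonormal basis $(e_j)$ of $H$ that is an orthogonal basis of $(V,|\cdot|')$.*

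*Proof.* Define $R:V\to V$ by $(Rv,v')_V=(v,v')_H$. It is self-adjoint and injective, and $0\le R\le1$. For $n\ge1$, let $V_n$ be its spectral subspace for $(2^{-n},2^{1-n}]$. These subspaces are orthogonal in $V$. Being $R$-invariant, they are also orthogonal in $H$. Their sum is dense in $V$, hence in $H$.

On $V_n$ we have $|v|_V^2\le2^n|v|_H^2\le2|v|_V^2$. For $v=\sum v_n$ with $v_n\in V_n$, put $|v|'=(\sum2^n|v_n|_H^2)^{1/2}$. Take for $(e_j)$ the union of $H$-orthonormal bases of the $V_n$. ∎

The second lemma is the usual Davis–Young argument. In this section only $p=2$ is needed.

**Lemma 4.** *Let $p\ge2$. Let $Y,Z,\xi,\eta\ge0$ be processes with $Y$ continuous, and let $M$ be a continuous local martingale with $M_0=0$. Suppose that*
$$
Y_t+\int_0^tZ\,ds\le Y_0+C\int_0^t\big(Y^{1-2/p}\xi^2+Y^{1-1/p}\eta\big)ds+M_t,\qquad d\langle M\rangle\le CY\big(Z+Y^{1-2/p}\xi^2\big)dt .
$$
*Then $E\sup_tY+E\int_0^TZ\,dt\le N(p,C)\,EU$, where $U=Y_0+(\int_0^T\xi^2dt)^{p/2}+(\int_0^T\eta\,dt)^p$.*

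*Proof.* Assume $EU<\infty$. Let $\tau$ be the first time that $Y-Y_0$ or $|M|$ reaches $n$, or $T$ if neither does. Then $S=\sup_{t\le\tau}Y$ is integrable. Put
$$
R=Y_0+S^{1-2/p}\int_0^T\xi^2dt+S^{1-1/p}\int_0^T\eta\,dt .
$$
Taking expectations at time $\tau$ gives $E\int_0^\tau Z\,dt\le N\,ER$. By Davis' inequality,
$$
E\sup_{t\le\tau}|M|\le N E\Big[S\Big(\int_0^\tau Z\,dt+R\Big)\Big]^{1/2}\le\tfrac12ES+N\,ER.
$$
Since $S\le NR+\sup_{t\le\tau}|M|$, we get $ES+E\int_0^\tau Z\,dt\le N\,ER$. By Young's inequality, the right side is at most $\frac12ES+N\,EU$. Absorb $\frac12ES$ and let $n\to\infty$. ∎

**Proof of Proposition 2.** Give $V$ the norm of Lemma 3. Then (5) persists with $\theta/2$, which we rename $\theta$, and (7) for the new norm implies (7) for the old one. With $v_j=(e_j,v)_H$, $F_j=\langle e_j,F\rangle$ and $\lambda_j=|e_j|_V^2+\alpha$, we now have
$$
\|v\|^2=\sum_j\lambda_jv_j^2,\qquad \|F\|_*^2=\sum_j\lambda_j^{-1}F_j^2 .
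$$
The projections $P_n$ onto the first $n$ coordinates have norm at most one, and converge strongly to the identity, for each of $|\cdot|_H$, $\|\cdot\|$ and $\|\cdot\|_*$. Define $\Lambda:V\to V^*$ by $(\Lambda v)_j=\lambda_jv_j$, with no summation. Then $\langle v',\Lambda v\rangle$ is the scalar product of $\|\cdot\|$.

*Step 1: the estimate and uniqueness.* Let $u$ be any solution of (6), and put $G=\mathcal Bu+h$. Summing the scalar Itô formulas for $u_1^2,\dots,u_n^2$ gives
$$
d|P_nu|_H^2=\big(2\langle P_nu,\mathcal Au+F+g\rangle+|P_nG|^2\big)dt+2(P_nu,G^k)_H\,dw^k .
$$
Let $n\to\infty$. The drift is dominated by the a.s. integrable function $2\|u\|\,\|\mathcal Au+F\|_*+2|u|_H|g|_H+|G|^2$. The stochastic integrals converge in probability, because $\int_0^T|u-P_nu|_H^2|G|^2dt\to0$ a.s. Hence
$$
d|u|_H^2=\big(2\langle u,\mathcal Au+F+g\rangle+|G|^2\big)dt+dM,\qquad d\langle M\rangle\le4|u|_H^2|G|^2dt, \tag{8}
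$$
where $M$ is a continuous local martingale.

Put $\xi^2=\|F\|_*^2+|h|^2$. By (5), the drift in (8) is at most
$$
-\theta\|u\|^2+2\|u\|\big(\|F\|_*+L_0|h|\big)+|h|^2+2|u|_H|g|_H\le-\tfrac\theta2\|u\|^2+N\xi^2+2|u|_H|g|_H ,
$$
and $|G|^2\le2L_0^2\|u\|^2+2\xi^2$. Lemma 4, with $p=2$, $Y=|u|_H^2$, $Z=\frac\theta2\|u\|^2$ and $\eta=|g|_H$, gives (7). Applied to the difference of two solutions, (7) gives uniqueness.

*Step 2: existence for $(\mathcal A,\mathcal B)=(-\ell\Lambda,0)$, where $\ell>0$.* This pair satisfies (5) with suitable constants. The equation splits into the scalar equations
$$
dx_j=(-\ell\lambda_jx_j+F_j+g_j)\,dt+h_j^k\,dw^k,\qquad x_j(0)=(e_j,u_0)_H .
$$
Each is solved explicitly by the integrating factor $\exp(\ell\int_0^t\lambda_j\,ds)$. The process $u^n=\sum_{j\le n}x_je_j$ is then a solution with data $P_nu_0,P_nF,P_ng,P_nh$.

By dominated convergence, these data converge in the norm on the right of (7). By Step 1, $(u^n)$ is therefore Cauchy in the norm on the left of (7). Its limit is a continuous $H$-valued process with coordinates $x_j$. It satisfies the equation tested against each $e_j$, and hence, by density, against each $v\in V$.

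*Step 3: the contraction.* Let $X$ be the Hilbert space of $V$-valued processes with $\|v\|_X^2=E\int_0^T\|v\|^2dt<\infty$. Set $\ell=2L^2/\theta$. For $v\in X$, Steps 1 and 2 provide a unique solution $u=\Gamma v\in X$ of
$$
du=\big[-\ell\Lambda(u-v)+\mathcal Av+F+g\big]dt+(\mathcal B^kv+h^k)\,dw^k,\qquad u|_{t=0}=u_0 .
$$
If $v$ is a fixed point of $\Gamma$, the continuous process $\Gamma v$ solves (6). Since $\Gamma$ is affine, we may take $u_0,F,g,h$ to be zero when showing that it is a contraction.

By (8), the drift of $|u|_H^2$ is then $2\langle u,-\ell\Lambda(u-v)+\mathcal Av\rangle+|\mathcal Bv|^2$. This equals
$$
\ell\|v\|^2-\ell\|u\|^2+\Big[2\langle u-v,\mathcal Av\rangle-\ell\|u-v\|^2\Big]+\Big[2\langle v,\mathcal Av\rangle+|\mathcal Bv|^2\Big].
$$
The first bracket is at most $(L^2/\ell)\|v\|^2=\frac\theta2\|v\|^2$. The second is at most $-\theta\|v\|^2$. The local martingale in (8) is a martingale, since
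$$
E\langle M\rangle_T^{1/2}\le2L_0\big(E\sup_t|u|_H^2\big)^{1/2}\|v\|_X<\infty.
$$
Therefore
$$
0\le E|u_T|_H^2\le\big(\ell-\tfrac\theta2\big)\|v\|_X^2-\ell\|u\|_X^2,
\qquad\text{that is,}\qquad
\|u\|_X^2\le\Big(1-\frac{\theta^2}{4L^2}\Big)\|v\|_X^2 .
$$
Banach's fixed point theorem completes the proof of Proposition 2, and so of Theorem 1. ∎

## 3. Stability

The stability theorem [GK, Theorem 6.1] follows from (4) as it does there. Write $\mathbb L_1=L_2(\Omega;L_1(0,T;H))$, and write $\mathbb L_2$ for $L_2(\Omega\times[0,T])$ with the appropriate target space.

**Corollary 5.** *Consider equations (1) indexed by $n\ge0$. Let (2) hold with common $\delta,K$, and let $\int_0^T(|\mathsf a^n|^2+|\mathsf a^{*n}|^2+|\mathsf b^n|^2+|\mathsf c^n|)\,dt$ be bounded by one constant. Suppose that the following lie in the indicated spaces and converge there to their values at $n=0$:*

- *$u_0^n$ in $L_2(\Omega;H)$, $(f^{*n},f^n,h^n)$ in $\mathbb L_2$, and $g^n$ in $\mathbb L_1$;*
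- *$\mathsf a^nv$ and $\mathsf c^nv$ in $\mathbb L_1$, and $\mathsf a^{*n}v$ and $\mathsf b^nv$ in $\mathbb L_2$, for each $v\in\mathbb V$;*
- *$(A_t^nv,B_t^nv)$ in $L_2(\Omega;V^*\times\ell_2(H))$, for each $t$ and each $v$ in a dense subset of $V$.*

*Then $u^n\to u^0$ in $\mathbb V$.*

*Proof.* By (2) we can take $K_0^2=2K$ for all $n$. Uniform boundedness and approximation by simple functions show that $(A^nu^0,B^nu^0)\to(A^0u^0,B^0u^0)$ in $\mathbb L_2$.

The difference $u^n-u^0$ solves the $n$th equation with new data. These consist of the differences of the data and the differences of the coefficients applied to $u^0$, with the $\mathsf a$- and $\mathsf c$-terms put into $g$. They tend to zero. Apply (4) with $\alpha^n$ equal to one plus the right side of (3), for which $\phi_T^n$ is uniformly bounded. ∎

## 4. SPDEs with singular coefficients

In [GK], the $L_p$ and $W_p^1$ estimates are proved separately. Both proofs mollify the equation, invoke the $W_p^n$-theory and an $L_p$ Itô formula, and return through the stability theorem. The second also introduces an auxiliary variable in $\mathbb R^d$. We avoid all of this by proving one estimate for systems and applying it to $(u,Du)$. We truncate $|z|^p$ in a standard way; see, for example, [DMS].

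For $\mathbb R^m$-valued $u$ on $\mathbb R^d$, consider
$$
du=(\mathcal Lu+D_i\mathfrak f^i+f+g)\,dt+(\mathcal M^ku+h^k)\,dw^k,\qquad u|_{t=0}=u_0, \tag{9}
$$
$$
\mathcal Lu=D_i(a^{ij}D_ju+\beta^iu)+b^iD_iu+cu,\qquad \mathcal M^ku=\sigma^{ik}D_iu+\nu^ku .
$$
The coefficients and free terms are measurable for the product of the predictable and Borel $\sigma$-fields. The $\beta^i,b^i,c,\nu^k$ are $m\times m$ matrices. The $a^{ij},\sigma^{ik}$ are scalars satisfying
$$
|a|\le\delta^{-1},\qquad(2a^{ij}-\sigma^{ik}\sigma^{jk})y_iy_j\ge\delta|y|^2\quad(y\in\mathbb R^d). \tag{10}
$$
Here $|\cdot|$ is the Euclidean norm over all indices, and $|\cdot|_p$ is the norm of $L_p(\mathbb R^d)$. By (10), $\sum_k|\sigma^{ik}D_iv|^2\le2\delta^{-1}|Dv|^2$.

An *$L_2$-solution* is a solution for $H=L_2$, $V=W_2^1$. It is a *$W_2^1$-solution* if its paths lie in $C([0,T];W_2^1)\cap L_2(0,T;W_2^2)$.

Fix a process $\alpha\ge1$ with $\phi_T<\infty$ a.s. A tilde denotes multiplication by $e^{-\phi}$. Call $\Theta\ge0$ *$\kappa$-small* if, for all $(\omega,t)$ and $v\in W_2^1$,
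$$
\int\Theta|v|^2dx\le\kappa\big(|Dv|_2^2+\alpha|v|_2^2\big). \tag{11}
$$
Section 4.3 shows that the Morrey conditions of [GK] imply this condition. Put
$$
I_p=E\Big[|u_0|_p^p+\Big(\int_0^T\big(|\tilde{\mathfrak f}|_p^2+|\tilde f|_p^2+|\tilde h|_p^2\big)dt\Big)^{p/2}+\Big(\int_0^T|\tilde g|_p\,dt\Big)^p\Big].
$$

### 4.1. The $L_p$ theorem

**Theorem 6.** *Let $p\ge2$. There is $\kappa=\kappa(p,\delta)\in(0,1]$ with the following property. If $\Theta=|\beta|^2+|b|^2+|\nu|^2+|c|$ is $\kappa$-small and $I_2<\infty$, then (9) has a unique $L_2$-solution, and*
$$
E\sup_{t\le T}|\tilde u|_p^p+E\int_0^T\!\!\int\big(|\tilde u|^{p-2}|D\tilde u|^2+\alpha|\tilde u|^p\big)dx\,dt\le N(p,\delta)\,I_p. \tag{12}
$$
*If also $I_p<\infty$, then $u$ is weakly continuous in $L_p$ and continuous in $L_q$ for $2\le q<p$.*

*Proof.* For $\varepsilon>0$, $s\ge0$ and $z\in\mathbb R^m$, put
$$
\chi(s)=\Big(\frac s{1+\varepsilon s}\Big)^{p/2-1},\qquad\Phi(z)=\int_0^{|z|}s\chi(s)^2ds .
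$$
For $p=2$ this means $\chi=1$ and $\Phi=|z|^2/2$. The function $\chi$ is bounded, and $0\le s\chi'\le(p/2-1)\chi$. Hence $\Phi\in C^2$ and, with $\chi=\chi(|z|)$,
$$
\Phi'=\chi^2z,\qquad\chi^2\,\mathrm{Id}\le\Phi''\le(p-1)\chi^2\,\mathrm{Id},\qquad\chi^2|z|^2\le p\Phi\le|z|^p .
$$
For $v\in W_2^1$, write $\chi=\chi(|v|)$. Then $\chi v\in W_2^1$ and
$$
|D(\chi v)|\le\tfrac p2\chi|Dv|,\qquad|\chi y|_2\le|\chi v|_2^{1-2/p}|y|_p\quad(y\in L_p). \tag{13}
$$
For $p>2$, the second bound follows from Hölder's inequality and $\chi^{2p/(p-2)}\le\chi^2|v|^2$.

*Coercivity.* Put $G^k=\mathcal M^kv+\tilde h^k$ and $\zeta^2=|\tilde{\mathfrak f}|^2+|\tilde f|^2+|\tilde h|^2$. We claim that, for small $\kappa$,
$$
\big\langle\Phi'(v),(\mathcal L-\alpha)v+D_i\tilde{\mathfrak f}^i+\tilde f\big\rangle+\tfrac12\int\Phi''(v)(G^k,G^k)\,dx\le-Z+N|\chi\zeta|_2^2, \tag{14}
$$
where $Z=\frac\delta8|\chi Dv|_2^2+\frac\alpha2|\chi v|_2^2$.

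The matrix $Q_{ij}=\Phi''(v)(D_iv,D_jv)$ is symmetric and nonnegative. So the terms of the integrand that are quadratic in $Dv$ give
$$
-\tfrac12(2a^{ij}-\sigma^{ik}\sigma^{jk})Q_{ij}\le-\tfrac\delta2\operatorname{tr}Q\le-\tfrac\delta2\chi^2|Dv|^2 .
$$
The $\alpha$-term is $-\alpha\chi^2|v|^2$. The sum of all other terms is at most
$$
N\chi^2\Big[|Dv|\big(\Theta^{1/2}|v|+\zeta\big)+\Theta|v|^2+|v|\zeta+\zeta^2\Big].
$$
By Young's inequality and $\alpha\ge1$, the whole integrand is at most
$$
\chi^2\big(-\tfrac\delta4|Dv|^2-\tfrac34\alpha|v|^2+N\Theta|v|^2+N\zeta^2\big),\qquad N=N(p,\delta).
$$
By (11) for $\chi v$ and by (13), we have $\int\Theta|\chi v|^2dx\le N\kappa Z$. This proves (14) for small $\kappa$. It also shows that $|\chi G|_2^2\le N(Z+|\chi\zeta|_2^2)$.

*Existence and uniqueness.* Choose $\kappa$ small enough for the exponent $2$ as well. Inequality (14), with exponent $2$ and zero free terms, gives the first condition in (5) for $(\mathcal L-\alpha,\mathcal M)$. The other two follow from (10), (11) and Cauchy–Schwarz. Proposition 2, with $F=D_i\tilde{\mathfrak f}^i+\tilde f$, gives a unique $v=\tilde u$.

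*The estimate.* Write the equation as $dv=(F'+\tilde g)\,dt+G^kdw^k$, and put $Y=\int\Phi(v)\,dx$. Then
$$
dY=\Big[\langle\Phi'(v),F'+\tilde g\rangle+\tfrac12\int\Phi''(v)(G^k,G^k)\,dx\Big]dt+dM,\qquad dM=(\Phi'(v),G^k)_{L_2}\,dw^k. \tag{15}
$$
Indeed, the finite-dimensional Itô formula gives (15) with $P_n$ applied to $v,F',\tilde g,G$. Since $\Phi'(0)=0$ and $\Phi''$ is bounded and continuous, the map $v\mapsto\Phi'(v)$ is continuous on $L_2$ and on $W_2^1$. It satisfies $|\Phi'(v)|_2\le N_\varepsilon|v|_2$ and $\|\Phi'(v)\|\le N_\varepsilon\|v\|$. Also $\Phi''(P_nv)\to\Phi''(v)$ boundedly and locally in measure. We may therefore pass to the limit by dominated convergence, as for (8).

Recall that $|\chi v|_2^2\le pY$. By (13) and (14), the drift in (15) is at most
$$
-Z+N|\chi\zeta|_2^2+|\chi v|_2|\chi\tilde g|_2\le-Z+NY^{1-2/p}|\zeta|_p^2+NY^{1-1/p}|\tilde g|_p ,
$$
and
$$
d\langle M\rangle\le|\chi v|_2^2|\chi G|_2^2\,dt\le NY\big(Z+Y^{1-2/p}|\zeta|_p^2\big)dt .
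$$
These constants do not depend on $\varepsilon$. Apply Lemma 4 and let $\varepsilon\downarrow0$. Since $\chi\uparrow|v|^{p/2-1}$ and $\Phi(v)\uparrow|v|^p/p$, monotone convergence gives (12).

Finally, a path that is continuous in $L_2$ and bounded in $L_p$ is weakly continuous in $L_p$. By Hölder's inequality it is continuous in $L_q$ for $2\le q<p$. ∎

### 4.2. The $W_p^1$ theorem

Let $m=1$ and $\beta=\mathfrak f=0$, and put $Jv=(v,D_1v,\dots,D_dv)$. Let $I_p'$ be $I_p$ with the $W_p^1$-norms of $u_0,\tilde g,\tilde h$ in place of their $L_p$-norms. Choose either $c^\sharp=|c|^2$ or $c^\sharp=|Dc|$, and put
$$
\Theta_1=\Theta+|Da|^2+|D\sigma|^2+|D\nu|^2+c^\sharp .
$$

**Theorem 7.** *Let $p\ge2$. There is $\kappa=\kappa(d,p,\delta)>0$ with the following property. If $\Theta_1$ is $\kappa$-small and $I_2'<\infty$, then the unique $L_2$-solution $u$ of (9) is a $W_2^1$-solution. Estimate (12) and the continuity assertions of Theorem 6 hold for $Ju$, with $I_p'$ in place of $I_p$ and $N=N(d,p,\delta)$.*

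*Proof.* For $z=(z^0,\dots,z^d)$, put $(\mathbf Lz)^0=\mathcal Lz^0$ and $(\mathbf M^kz)^0=\mathcal M^kz^0$. For $l\ge1$, put
$$
(\mathbf Lz)^l=D_i\big(a^{ij}D_jz^l+(D_la^{ij})z^j\big)+D_l(b^jz^j)+D_l(cz^0),
$$
$$
(\mathbf M^kz)^l=\sigma^{ik}D_iz^l+(D_l\sigma^{ik})z^i+\nu^kz^l+(D_l\nu^k)z^0 .
$$
If $c^\sharp=|Dc|$, replace $D_l(cz^0)$ by $cz^l+(D_lc)z^0$.

These operators have the form in (9), with the same $a,\sigma$, and their function $\Theta$ is at most $N(d)\Theta_1$. So for small $\kappa$, Theorem 6 applies to them, and $(\mathbf L-\alpha,\mathbf M)$ satisfies (5). Moreover,
$$
J\mathcal Lv=\mathbf LJv,\qquad J\mathcal M^kv=\mathbf M^kJv\qquad(v\in W_2^2). \tag{16}
$$
For $v\in C_0^\infty$ this is Leibniz' rule. It extends to $W_2^2$ because both sides are continuous from $W_2^2$ into tempered distributions.

Take $H=W_2^1$ and $V=W_2^2$, with norms $|Jv|_2$ and $|Jv|_{W_2^1}$. Define
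$$
\langle v',\mathcal Av\rangle=\langle Jv',(\mathbf L-\alpha)Jv\rangle,\qquad\mathcal B=\mathcal M,\qquad\langle v',F\rangle=((1-\Delta)v',\tilde f)_{L_2}.
$$
By (16), this pair inherits (5) from $(\mathbf L-\alpha,\mathbf M)$. Proposition 2 gives a solution $\tilde u$ with data $u_0,F,\tilde g,\tilde h$.

For a Schwartz function $v'$ and a tempered distribution $y$, we have $\langle Jv',Jy\rangle=\langle(1-\Delta)v',y\rangle$. Testing with $v'=(1-\Delta)^{-1}\varphi$, where $\varphi\in C_0^\infty$, and using (16), we see that $u=e^\phi\tilde u$ is a $W_2^1$-solution of (9).

Now apply $J$ to (9). By (16), $Ju$ is the $L_2$-solution of the system $(\mathbf L,\mathbf M)$ with free terms $Jg$, $Jh$ and $Jf=f\mathbf e_0+D_i(f\mathbf e_i)$. Here $\mathbf e_0,\dots,\mathbf e_d$ is the standard basis of $\mathbb R^{d+1}$. Theorem 6 finishes the proof. ∎

### 4.3. Morrey coefficients

The following is a local form of the Fefferman–Phong inequality [F, CF]. We include a dyadic proof, in the style of [Pe], to keep the paper self-contained. Write $\langle y\rangle_Q$ for the average of $y$ over $Q$.

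**Lemma 8.** *Let $r>2$ and $\psi\ge0$. Suppose that $\langle\psi^r\rangle_B^{1/r}\le\hat\psi/\rho$ for all balls $B$ of radius $\rho\le\rho_0$. Then*
$$
|\psi v|_2\le N(d,r)\,\hat\psi\,\big(|Dv|_2+\rho_0^{-1}|v|_2\big)\qquad(v\in W_2^1).
$$

*Proof.* We may assume $\hat\psi=1$ and $v\in C_0^\infty$. Tile $\mathbb R^d$ by cubes of diameter $\rho_0$. Let $Q$ range over the tiles and their dyadic subcubes, let $\rho_Q$ be the diameter of $Q$, and let $\mathfrak M$ be the associated maximal operator. Then $\langle\psi^r\rangle_Q^{1/r}\le N/\rho_Q$.

Let $\bar v$ equal the average of $v$ on each tile. Then $|\psi\bar v|_2\le N\rho_0^{-1}|v|_2$. Telescoping the averages and using Poincaré's inequality gives
$$
|v-\bar v|\le N\sum_Q\rho_Q\langle|Dv|\rangle_Q\mathbf 1_Q .
$$
Take $0\le z\in L_2$, and put $z^*=(\mathfrak M(z^{r'}))^{1/r'}$ with $r'=r/(r-1)<2$. For each cube $Q'$, Hölder's inequality gives
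$$
\sum_{Q\subseteq Q'}\rho_Q\int_Q\psi z\,dx=2\rho_{Q'}\int_{Q'}\psi z\,dx\le N\int_{Q'}z^*dx .
$$
Sum this over the maximal cubes $Q'$ with $\langle|Dv|\rangle_{Q'}>s$. They partition $\{\mathfrak M|Dv|>s\}$. Integrating over $s>0$ gives
$$
\int\psi z|v-\bar v|\,dx\le N\sum_Q\rho_Q\langle|Dv|\rangle_Q\int_Q\psi z\,dx\le N\int z^*\,\mathfrak M|Dv|\,dx\le N|z|_2|Dv|_2 .
$$
The last step uses the boundedness of $\mathfrak M$ on $L_2$ and on $L_{2/r'}$. Duality finishes the proof. ∎

Fix $r\in(2,d]$ and $\rho_0\in(0,1]$. In [GK], a coefficient $y$ is *$s$-admissible*, for $s\in\{1,\frac12\}$, if it splits as $y=y^M+y^B$ in the following way. The function $|y^M|^s$ satisfies the hypothesis of Lemma 8 with a constant $\hat y^s$, and $|y^B_t|\le\bar y_t$ for a process $\bar y$ with $\int\bar y^{2s}dt$ bounded. For such $y$, Lemma 8 gives
$$
\int|y|^{2s}|v|^2dx\le N(d,r)\,\hat y^{2s}\big(|Dv|_2^2+\rho_0^{-2}|v|_2^2\big)+2\bar y^{2s}|v|_2^2 .
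$$

Under the respective hypotheses of [GK], every summand of $\Theta$ or $\Theta_1$ has the form $|y|^{2s}$ with $y$ $s$-admissible. The only exception is $|c|$ when $c$ is $1$-admissible, and there we use $|c|\le1+|c|^2$. Thus $\Theta$ or $\Theta_1$ is $\kappa$-small as soon as the constants $\hat y$ are small in terms of $d,r,\kappa$ and
$$
\alpha\ge C(d,r,\kappa)\Big(\rho_0^{-2}+\sum_y\bar y^{2s}\Big).
$$
The weights in [GK] satisfy this inequality once their leading constant is chosen large enough.

Consequently, Theorem 6 gives Theorems 7.1 ($p=2$) and 9.1 of [GK]. Theorem 7 gives Theorems 8.1 and 8.2 ($p=2$, with the two choices of $c^\sharp$) and Theorem 9.2. In the last of these we read the constant $N$ as multiplying the $g$-term too, as it does in the proof there. In every case our constants depend on no more parameters than those of [GK].
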